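\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\title[Non-uniqueness of rotational solitary waves]{A short proof of
non-uniqueness of solitary waves on rotational flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozlov proved that a solitary wave on a unidirectional rotational flow of
finite depth is not determined by its Bernoulli constant. If the global branch
of solitary waves approaches an extreme wave with the angle $120^\circ$, then
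every neighborhood of its first bifurcation point contains infinitely many
pairs of waves sharing this constant. We give a short proof, which includes the
existence of the bifurcation point and the simplicity of the critical
eigenvalue. It rests on one explicit test function, a count of sign changes
below the crest, and the intermediate value theorem. The limiting wave and its
angle are not used: it is enough that the flow speed at the crest is not bounded
away from zero along the branch.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with solitary gravity waves on a two-dimensional flow with
vorticity over a flat bottom, without surface tension. In 1983 Ovsyannikov
conjectured that an irrotational solitary wave is determined by its mass flux,
Bernoulli constant and flow force (see \cite{K1} for the history). Plotnikov
\cite{P} disproved this. Using complex analysis, he showed that the Morse index
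is unbounded near the extreme wave, and that this forces non-uniqueness.
Buffoni, Dancer and Toland \cite{BDT} applied the same principle to Stokes waves.

For rotational flows the conjecture was disproved by Kozlov \cite{K1}. His proof
has two layers. The first, quoted from \cite{K2}, provides a point of the branch
at which a simple eigenvalue crosses zero. It depends, through \cite{K3}, on the
asymptotics of the extreme wave at its stagnation point. The second layer uses
uniform decay and compactness of sets of solitary waves, bifurcation at a
degenerate crossing and global analytic continuation, and it treats turning
points separately. We keep Plotnikov's principle and replace both layers by
direct arguments.

\subsection{Statement of the main result}

Let the mass flux and the gravitational constant be scaled to $1$, and let
$\omega\in C^{1,\alpha}([0,1])$, $\alpha\in(0,1)$, be the vorticity function.
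The stream function $\Psi$ in the domain $D=\{0<Y<\xi(X)\}$ with the free
surface $S=\{Y=\xi(X)\}$ satisfies
\begin{equation}\label{main}
\begin{aligned}
&\Delta\Psi+\omega(\Psi)=0 &&\text{in } D,\\
&\tfrac12|\nabla\Psi|^2+Y=R,\quad \Psi=1 &&\text{on } S,\\
&\Psi=0 &&\text{for } Y=0,
\end{aligned}
\end{equation}
where $R$ is the Bernoulli constant. The flow is assumed to be unidirectional,
$\Psi_Y>0$ in $\overline D$. Then each streamline $\Psi=p$ is a graph
$Y=h(X,p)$, and the flow is described by the function $h(q,p)$ on the strip
$Q=\R\times(0,1)$. All H\"older norms are taken over the whole closed strip.

By a \emph{solitary wave} we mean a non-laminar solution for which
$h\in C^{2,\alpha}(Q)$ is even in $q$, $\inf h_p>0$, and $h$ tends uniformly to a
laminar flow $H(p)$ as $|q|\to\infty$. By interpolation, the first and second
derivatives converge too. Every solitary wave is supercritical and monotone
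\cite[Corollary 2.2]{KLW}:
\begin{equation}\label{mon}
F^{-2}:=\int_0^1H_p^3\,dp<1,\qquad h_q<0\quad\text{for } q>0,\ 0<p\le1 .
\end{equation}

As in \cite{K1}, the object of study is the analytic branch of \cite{W,CWW}.
This is a continuous curve of solitary waves
\begin{equation}\label{branch}
(h(t),R(t))\in C^{2,\alpha}(Q)\times\R,\qquad t\in(0,\infty),
\end{equation}
with two properties. Near each point it becomes real-analytic after a continuous,
strictly increasing change of the parameter. As $t\to0$ it converges in
$C^{2,\alpha}(Q)\times\R$ to the critical laminar flow. This flow has $F=1$, and
its Bernoulli constant $R_c>0$ is the least one among unidirectional laminar
flows. We assume that
\begin{equation}\label{ext}
\inf_{t>0}\big(R(t)-\xi(0;t)\big)=0 .
\end{equation}
An extreme wave has $\xi(0)=R$. Hence \eqref{ext} holds under the hypothesis of
\cite{K1}, which is that the branch approaches an extreme wave with the angle
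$120^\circ$ at the crest.

The spectral problem for the Fr\'echet derivative of \eqref{main} is
\begin{equation}\label{frechet}
-\Delta w-\omega'(\Psi)w=\mu w\ \text{ in } D,\qquad
\partial_\nu w=\rho w\ \text{ on } S,\qquad w=0\ \text{ for } Y=0,
\end{equation}
where $w$ is even, $\nu=\nabla\Psi/|\nabla\Psi|$ and
$\rho=(1+\nabla\Psi\cdot\nabla\Psi_Y)/(\Psi_Y|\nabla\Psi|)$. The Morse index $n$
of the wave is the dimension of the negative spectral subspace of this problem.
Following \cite{K1}, we call $t_*>0$ the \emph{first bifurcation point} if the
second eigenvalue first becomes negative there, that is,
\begin{equation}\label{first}
n(t)\le1\ \text{ for } 0<t<t_*,\qquad n(t)\ge2\ \text{ for small } t-t_*>0 .
\end{equation}

\begin{theorem}\label{T}
Let \eqref{ext} hold. Then the branch \eqref{branch} has a first bifurcation
point $t_*$. Every neighborhood of $(h(t_*),R(t_*))$ in
$C^{2,\alpha}(Q)\times\R$ contains uncountably many pairs of solitary waves such
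that the two waves of a pair have different free surfaces, the same Bernoulli
constant and the same laminar flow at infinity.
\end{theorem}

The waves of a pair also have the same flow force, since it can be evaluated at
infinity. Theorem \ref{T} contains Theorem 1.1 of \cite{K1}. A footnote in
\cite{K2} announces that the condition on the angle can be removed with the help
of a then unpublished paper; in the proof below the angle does not occur. The
local description of the pairs given in \cite{K1} is recovered in
Remark~\ref{R}. The global continuation of secondary branches, also studied in
\cite{K1}, is not needed and is not considered here.

\subsection{Main steps of the proof}

Put $w=\Psi_Y\varphi$ in the quadratic form of \eqref{frechet}. We have
$\Delta\Psi_Y+\omega'(\Psi)\Psi_Y=0$ in $D$ and
$(\rho\Psi_Y^2-\Psi_Y\partial_\nu\Psi_Y)\,d\ell=dX$ on $S$, where $\ell$ is the
arc length. So integration by parts gives
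\[
\int_D\big(|\nabla w|^2-\omega'(\Psi)w^2\big)\,dXdY-\int_S\rho w^2\,d\ell
=E(\varphi,\varphi)-\br\varphi\varphi,
\]
where
\[
E(\varphi,\psi)=\int_D\Psi_Y^2\,\nabla\varphi\cdot\nabla\psi\,dXdY,\qquad
\br\varphi\psi=\int_S\varphi\psi\,dX .
\]
Let $\HH$ be the space of even $H^1$ functions vanishing on the bottom. Then $n$
is the largest dimension of a subspace of $\HH$ on which
$E(\varphi,\varphi)-\br\varphi\varphi$ is negative definite. This form contains
no second derivatives of $\Psi$, which is why a bound for the velocity can
replace the asymptotics of the extreme wave. Define
\begin{equation}\label{maxmin}
\Lambda_k=\sup_{V\subset\HH,\ \dim V=k+1}\ \min_{\varphi\in V\setminus\{0\}}
\frac{\br\varphi\varphi}{E(\varphi,\varphi)},\qquad k=0,1 .
\end{equation}
Thus $n\ge2$ if and only if $\Lambda_1>1$. We prove three facts about $\Lambda_1$.
\begin{itemize}
\item[(i)] $\Lambda_1>1$ if $R-\xi(0)$ is small (Proposition \ref{Pindex}).
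\item[(ii)] $\Lambda_1$ is a simple eigenvalue if $\Lambda_1\ge1$
(Proposition \ref{Psimple}).
\item[(iii)] $\Lambda_1(t)<1$ for small $t$ (Proposition \ref{Psmall}).
\end{itemize}
They take the place of the results which \cite{K1} quotes from \cite{K2}. By (i)
and (iii), $\Lambda_1(t)$ crosses $1$ at some point $t_*$. In Sect.~\ref{S4} we
deform the wave $h(t)$ by applying a small pressure to its surface, and then
choose $t$ near $t_*$ so that this pressure vanishes. That section takes the place
of Sections 2--4 of \cite{K1}.

Apart from \eqref{mon} and the stated properties of the branch, no result on
water waves is used without proof.

\subsection{Partial hodograph transform}\label{Shod}

In the variables $q=X$, $p=\Psi$ we have $\Psi_X=-h_q/h_p$ and $\Psi_Y=1/h_p$,
and \eqref{main} is equivalent to
\begin{equation}\label{hod}
\Div A(\nabla h)=\omega(p)\ \text{ in } Q,\qquad
h-A_2(\nabla h)=R\ \text{ for } p=1,\qquad h=0\ \text{ for } p=0 .
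\end{equation}
Here the vector $A=(A_1,A_2)$ and its Jacobian matrix $a=A'(\nabla h)$ are
\[
A(\nabla h)=\Big(\frac{h_q}{h_p},\,-\frac{1+h_q^2}{2h_p^2}\Big),\qquad
a=\frac1{h_p^3}\begin{pmatrix}h_p^2&-h_qh_p\\-h_qh_p&1+h_q^2\end{pmatrix}.
\]
In these variables $\HH$ does not depend on the wave, and
\[
E(\varphi,\psi)=\int_Qa\nabla\varphi\cdot\nabla\psi\,dqdp,\qquad
\br\varphi\psi=\int_\R\varphi(q,1)\psi(q,1)\,dq .
\]
The form $E$ is an equivalent scalar product on $\HH$. The identity
$E(K\varphi,\psi)=\br\varphi\psi$ defines a bounded operator $K$, self-adjoint with
respect to $E$. Since $a\nabla\varphi\cdot\nabla\varphi\ge\varphi_p^2/h_p^3$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
\varphi(q,1)^2\le\kappa(q)\int_0^1a\nabla\varphi\cdot\nabla\varphi\,dp,\qquad
\kappa(q)=\int_0^1h_p^3\,dp .
\end{equation}
Now $\kappa(q)\to F^{-2}<1$ as $|q|\to\infty$, and the trace operator from $\HH$
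to $L^2$ of a bounded interval is compact. Hence $K$ is the sum of a compact
operator and an operator of norm less than $1$. So its spectrum in $[1,\infty)$
consists of isolated eigenvalues of finite multiplicity, and $I-K$ is a Fredholm
operator. If $\Lambda_1\ge1$, then $\Lambda_0$ and $\Lambda_1$ are the two largest
eigenvalues of $K$ by the max--min principle. An eigenfunction with eigenvalue
$\Lambda>0$ solves
\begin{equation}\label{stek}
\Div(a\nabla\varphi)=0\ \text{ in } Q,\qquad
(a\nabla\varphi)_2=\Lambda^{-1}\varphi\ \text{ for } p=1 .
\end{equation}

We shall use the following spaces of even functions:
\[
\mathbf X=C^{2,\alpha}(Q)\cap H^2(Q)\cap\HH,\qquad
\mathbf Y=\big(C^{0,\alpha}(Q)\cap L^2(Q)\big)\times
\big(C^{1,\alpha}(\R)\cap H^{1/2}(\R)\big).
\]
Since $a\in C^{1,\alpha}(Q)$, the local $H^2$ and Schauder estimates hold
uniformly along the strip. Therefore a weak solution $\varphi\in\HH$ of
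\eqref{stek} belongs to $\mathbf X$, and the same is true if right-hand sides from
$\mathbf Y$ are added to \eqref{stek}. Functions in $\mathbf X$ tend to zero as
$|q|\to\infty$.

\section{Some properties of solitary waves near the crest}\label{S2}

In this section $(\Psi,\xi,R)$ is an arbitrary solitary wave. We put
\[
z=R-Y,\qquad \varepsilon=R-\xi(0)>0,\qquad M=\max|\omega|,
\]
and fix $r_0\in(0,R_c)$ with $16M\sqrt{r_0}\le1$. The number $r_0$ depends only
on $\omega$.

\subsection{Bounds for the velocity and for the width of the crest}

The first lemma is a form of Varvaruca's pressure estimate \cite[Sect.~3]{V}; see
also \cite[Proposition 4.1]{CWW}.

\begin{lemma}\label{Lvel}
At all points of $\overline D$ with $z\le r_0$ we have $|\nabla\Psi|^2\le3z$.
\end{lemma}

\begin{proof}
Let $f=z-\frac12|\nabla\Psi|^2+\int_\Psi^1(\omega(\tau)+M)\,d\tau$. Since
$\Psi\in C^3$ inside $D$, we can compute
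\[
\nabla f=-(0,1)-D^2\Psi\,\nabla\Psi-(\omega+M)\nabla\Psi,\qquad
\Delta f=-|D^2\Psi|^2+\omega(\omega+M).
\]
At an interior critical point of $f$, the equality $\nabla f\cdot\nabla\Psi=0$ and
$\Psi_Y>0$ give $|D^2\Psi|>\omega+M\ge0$, and so $\Delta f<0$. On the bottom
$f_Y=-1-M\Psi_Y<0$. Thus $f$ has no local minimum in $D$ or on the bottom. On $S$
we have $f=0$. For the laminar flow at infinity the formula $f_Y=-1-M\Psi_Y$ holds
at every depth, so the limit of $f$ as $|X|\to\infty$ is non-negative. Therefore
$f\ge0$, which gives
\[
|\nabla\Psi|^2\le2z+4M(1-\Psi).
\]
Take a point with $z\le r_0$, and let $N$ be the maximum of $|\nabla\Psi|$ on the
vertical segment joining it to $S$. On this segment $1-\Psi\le Nz$. Hence
$N^2\le2z+4MNz\le2z+N\sqrt z/4$, and so $N^2\le3z$.
\end{proof}

Let $r$ denote the distance to the point $(0,R)$. By \eqref{mon}, $r$ increases
along $S$ with positive derivative for $X>0$. So for $\varepsilon<r\le r_0$ the
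circle of radius $r$ meets $S$ at exactly two points, $X=\pm x(r)$, where
$x\in C^1$. Its part in $D$ is the lower arc $\Gamma_r$ on which $|X|<x(r)$. Since
$z\,d\ell=r\,dX$ on this arc,
\begin{equation}\label{arc}
\int_{\Gamma_r}z\,d\ell=2r\,x(r).
\end{equation}
The velocity bound prevents the crest from being thin; compare the exclusion of
cusps in \cite{VW}.

\begin{lemma}\label{Lwidth}
If $4\varepsilon\le r\le r_0$, then $r/8\le x(r)\le r$.
\end{lemma}

\begin{proof}
Let $x=x(r)$ and $\delta=R-\xi(x)$, so that $x^2+\delta^2=r^2$. Only the lower
bound in the case $\delta>r/2\ge2\varepsilon$ needs a proof. Integrate
$\Delta\Psi=-\omega(\Psi)$ over the cap $D\cap\{z<\delta\}$. Its base has length
$2x$, its area is at most $2x\delta$, and $\partial_\nu\Psi=\sqrt{2z}$ on $S$.
Using Lemma \ref{Lvel} on the base, we get
\[
\delta^{3/2}\le2\int_{\delta/2}^\delta\sqrt{2z}\,dz
\le\int_{S\cap\{z<\delta\}}\sqrt{2z}\,d\ell
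\le2x\sqrt{3\delta}+2xM\delta\le4x\sqrt\delta .
\]
Thus $x\ge\delta/4>r/8$.
\end{proof}

\subsection{Growth of the Morse index}

\begin{proposition}\label{Pindex}
There is an absolute constant $L>1$ such that, for $k=1,2,\dots$, every solitary
wave with $R-\xi(0)\le r_0L^{-k}$ has $n\ge k$.
\end{proposition}

\begin{proof}
Let $\varphi=\varphi(r)$ be a Lipschitz function supported in
$[4\varepsilon,r_0]$. It belongs to $\HH$ because $r_0<R$. By Lemma \ref{Lvel}
and \eqref{arc}, $E(\varphi,\varphi)\le6\int rx\,\varphi'^2\,dr$. Also
$\br\varphi\varphi=2\int\varphi^2x'\,dr=-4\int x\,\varphi\varphi'\,dr$. Hence
\begin{equation}\label{radial}
E(\varphi,\varphi)-\br\varphi\varphi\le
\int x(r)\big(6r\varphi'^2+4\varphi\varphi'\big)\,dr .
\end{equation}
Take $\varphi=r^{-1/2}$ on an interval $[r_1,Tr_1]$, and let it fall linearly to
zero on the adjacent intervals $[r_1/2,r_1]$ and $[Tr_1,2Tr_1]$. Since $x\le r$,
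these two intervals contribute at most $16$ and $24$ to the integral in
\eqref{radial}. On $[r_1,Tr_1]$ the integrand equals $-x/(2r^2)$, which is at most
$-1/(16r)$ by Lemma \ref{Lwidth}. So the integral does not exceed
$40-\frac1{16}\log T$. Fix $T$ for which this number is negative, and put $L=16T$.
If $\varepsilon\le r_0L^{-k}$, then $[4\varepsilon,r_0]$ contains $k$
non-overlapping intervals of the form $[r_1/2,2Tr_1]$. The form is negative
definite on the span of the corresponding functions $\varphi$.
\end{proof}

Thus $n$ grows at least like $\log(1/\varepsilon)$. For irrotational Stokes waves
on deep water, a lower bound of order $\log^{1/3}(1/\varepsilon)$ was obtained by
Shargorodsky \cite{Sh} by a different method.

\section{Spectral analysis}\label{S3}

\subsection{Simplicity of the second eigenvalue}

Both (ii) and (iii) follow from the next lemma. Its first step is Courant's nodal
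domain argument, which is also the starting point in \cite{K2}, where the sign of
$h_q$ is exploited too. The use of planar topology to bound multiplicities goes
back to Cheng \cite{Ch}.

\begin{lemma}\label{Lnodal}
Let $\Lambda_1\ge1$, and let $\varphi$ be an eigenfunction corresponding to
$\Lambda_1$. Then $\varphi(0,\cdot)$ changes sign exactly once: it takes both
signs on $(0,1)$, and there are no three points of $(0,1)$ at which its signs
alternate.
\end{lemma}

\begin{proof}
We identify even functions with their restrictions to
$Q_+=(0,\infty)\times(0,1)$.

\smallskip
1. \emph{There are two nodal domains, and both reach the surface.} If $\varphi_0$
is an eigenfunction for $\Lambda_0$, then $|\varphi_0|$ also maximizes the
quotient in \eqref{maxmin} and so solves \eqref{stek}. By the strong maximum
principle and Hopf's lemma, $\varphi_0\ne0$ for $0<p\le1$. No two such functions
are orthogonal, so $\Lambda_0$ is simple. Hence $\br\varphi{\varphi_0}=0$, and
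since $\br\varphi\varphi>0$, the function $\varphi$ takes both signs.

For a component $G$ of $\{\varphi\ne0\}\cap Q_+$, let $\varphi_G\in\HH$ equal
$\varphi$ on $G$ and $0$ on the rest of $Q_+$. Testing the equation with
$\varphi_G$, we get
\begin{equation}\label{nod}
\br{\varphi_G}{\varphi_G}=\Lambda_1E(\varphi_G,\varphi_G)>0 .
\end{equation}
In particular, $\overline G$ meets the line $p=1$. Suppose that there are three
components $G_1,G_2,G_3$. Some non-trivial combination of $\varphi_{G_1}$ and
$\varphi_{G_2}$ is $E$-orthogonal to $\varphi_0$. By \eqref{nod} it maximizes the
quotient on the orthogonal complement of $\varphi_0$, and so it solves
\eqref{stek}. But it vanishes on $G_3$. This contradicts unique continuation for
elliptic equations with Lipschitz coefficients \cite[Sect.~17.2]{Ho}. Therefore
both sets $G_\pm=\{\pm\varphi>0\}\cap Q_+$ are connected.

\smallskip
2. \emph{There is at most one change of sign.} Suppose that $\varphi(0,\cdot)$ has
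the signs $+,-,+$ at points $p_1<p_2<p_3$ of $(0,1)$. Join $(0,p_1)$ to $(0,p_3)$
by a simple arc through $G_+$. Together with the segment between these points,
the arc encloses the points of $G_-$ near $(0,p_2)$, and hence all of $G_-$. Then
$\overline{G_-}$ does not meet the line $p=1$, contrary to step 1. The same
argument applies to $-\varphi$.

\smallskip
3. \emph{There is at least one change of sign.} By \eqref{mon}, $\zeta=-h_q$ is
positive on $(0,\infty)\times(0,1]$. Differentiation of \eqref{hod} shows that it
is a weak solution of \eqref{stek} with $\Lambda=1$. Let $\psi$ be smooth with
compact support in $(0,\infty)\times(0,1]$. Testing the equation for $\zeta$ with
$\psi^2/\zeta$ gives Picone's identity
\[
E(\psi,\psi)-\br\psi\psi
=2\int_{Q_+}\zeta^2\,a\nabla(\psi/\zeta)\cdot\nabla(\psi/\zeta)\,dqdp .
\]
By density and Fatou's lemma, it holds with $\ge$ in place of $=$ for every
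$\psi\in\HH$ vanishing for $q=0$. If $\varphi(0,\cdot)\ge0$, we may take
$\psi=\varphi_{G_-}$. Then the left-hand side is non-positive, by \eqref{nod} and
$\Lambda_1\ge1$. So $\psi/\zeta$ is constant in $Q_+$. This is impossible, because
$\psi<0$ on $G_-$ and $\psi=0$ on $G_+$. The case $\varphi(0,\cdot)\le0$ is
symmetric.
\end{proof}

\begin{proposition}\label{Psimple}
If $\Lambda_1\ge1$, then $\Lambda_1$ is a simple eigenvalue of $K$.
\end{proposition}

\begin{proof}
Let $V$ be the eigenspace, which has finite dimension. Let $O$ be the set of
$\varphi\in V$ such that $\varphi(0,p)<0<\varphi(0,p')$ for some $0<p<p'<1$. This
set is open. By Lemma \ref{Lnodal}, $V\setminus\{0\}$ is the disjoint union of $O$
and $-O$. So $V\setminus\{0\}$ is disconnected, which means that $\dim V=1$.
\end{proof}

\subsection{Waves of small amplitude}

\begin{proposition}\label{Psmall}
On the branch \eqref{branch}, $\Lambda_1(t)<1$ for all small $t$.
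\end{proposition}

\begin{proof}
Let $H$ be the critical laminar flow, and consider the Sturm--Liouville problem
\[
-(e'/H_p^3)'=\sigma e/H_p,\qquad e(0)=0,\qquad e'(1)/H_p^3(1)=e(1).
\]
Since $F=1$, the positive function $e_0(p)=\int_0^pH_p^3\,dp$ solves it with
$\sigma=0$. So its eigenvalues are $0=\sigma_0<\sigma_1<\cdots$. Denote the
eigenfunctions by $e_k$ and fix $\gamma\in(0,\sqrt{\sigma_1})$.

Suppose that $\Lambda_1(t_j)\ge1$ for a sequence $t_j\to0$, and let $\varphi_j$ be
corresponding eigenfunctions. By \eqref{trace}, $\Lambda_1\le\sup\kappa$, and so
$\Lambda_1(t_j)\to1$. Let $e^{-\gamma|q|}|\varphi_j|$ attain its maximum at
$(q_j,p_j)$ with $q_j\ge0$, and normalize $\varphi_j$ by $\varphi_j(q_j,p_j)=1$.
Then
\begin{equation}\label{growth}
|\varphi_j(q+q_j,p)|\le e^{\gamma(|q+q_j|-q_j)}\le e^{\gamma|q|}.
\end{equation}
Pass to a subsequence such that $q_j$ has a limit in $[0,\infty]$ and, by the
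Schauder estimates, the translates in \eqref{growth} converge in $C^2$ on bounded
subsets of $\overline Q$. Their limit $\psi$ is not identically zero and solves
\eqref{stek} with $\Lambda=1$ and $a=\operatorname{diag}(H_p^{-1},H_p^{-3})$. Its
coefficients $c_k(q)=\int_0^1\psi e_kH_p^{-1}\,dp$ satisfy $c_k''=\sigma_kc_k$ and
$c_k=O(e^{\gamma|q|})$ on $\R$. Hence $c_k=0$ for $k\ge1$, and
$\psi=(\beta_0+\beta_1q)e_0(p)$.

If $q_j\to\infty$, then \eqref{growth} gives $|\psi|\le e^{\gamma q}$ for all
$q\in\R$. Letting $q\to-\infty$, we get $\psi=0$, which is false. So $q_j$ has a
finite limit, and the functions $\varphi_j$ themselves converge to a translate of
$\psi$. Being even, this translate is a non-zero multiple of $e_0$. Since $e_0'>0$
on $[0,1]$, the function $\varphi_j(0,\cdot)$ is strictly monotone for large $j$.
It vanishes at $p=0$, so it does not change sign. This contradicts
Lemma \ref{Lnodal}.
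\end{proof}

\section{The first bifurcation and pairs of solitary waves}\label{S4}

The matrix $a$ depends continuously on $t$ in the uniform norm. Hence
$\Lambda_1(t)$ is continuous, and $K(t)$ is continuous in the operator norm. Put
\[
t_*=\inf\{t>0:\ \Lambda_1(t)>1\}.
\]
This set is not empty by \eqref{ext} and Proposition \ref{Pindex} with $k=2$, and
$t_*>0$ by Proposition \ref{Psmall}. Thus $\Lambda_1(t_*)=1$. This eigenvalue is
isolated, and it is simple by Proposition \ref{Psimple}. So for $t$ near $t_*$ the
number $\Lambda_1(t)$ is an eigenvalue with an eigenfunction $v(t)\in\HH$ which
depends continuously on $t$ (see \cite[Ch.~IV, \S3]{Ka}). We write $v_*=v(t_*)$
and normalize it by $\br{v_*}{v_*}=1$. We also choose the parameter so that $h(t)$
is analytic near $t_*$.

\subsection{Bifurcation equation}

Let $B(u,t)=A(\nabla h(t)+\nabla u)-A(\nabla h(t))$. For $(s,t)$ near $(0,t_*)$ we
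look for a small pair $(u,\lambda)\in\mathbf X\times\R$ such that
\begin{equation}\label{forced}
\Div B(u,t)=0\ \text{ in } Q,\qquad
B_2(u,t)-u=\lambda v_*\ \text{ for } p=1,\qquad \br u{v_*}=s .
\end{equation}
The term $\lambda v_*$ is a pressure applied to the surface. If $\lambda=0$, then
$h(t)+u$ solves \eqref{hod} with the Bernoulli constant $R(t)$.

The vector $B$ is the product of $\nabla u$ and a matrix whose entries are
polynomials in $\nabla h$, $\nabla u$, $h_p^{-1}$ and $(h_p+u_p)^{-1}$. These
entries depend analytically on $(u,t)$ in the Banach algebra $C^{1,\alpha}(Q)$,
which acts on $C^{1,\alpha}(Q)\cap H^1(Q)$ by multiplication. So \eqref{forced} is
an analytic equation with values in $\mathbf Y\times\R$.

Its linearization in $(u,\lambda)$ at $u=0$, $t=t_*$, with data
$(f,g,c)\in\mathbf Y\times\R$, has the weak form
\[
E(u,\psi)-\br u\psi=-\int_Qf\psi\,dqdp+\br{g+\lambda v_*}\psi
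\quad\text{for all }\psi\in\HH,\qquad \br u{v_*}=c .
\]
By the Fredholm alternative for $I-K$, the first equation is solvable exactly when
its right-hand side vanishes for $\psi=v_*$. This determines $\lambda$. The
solution $u$ is then unique up to a multiple of $v_*$, which is fixed by the second
equation, and $u\in\mathbf X$ by Sect.~\ref{Shod}. Thus the linearization is
invertible. By the implicit function theorem, \eqref{forced} has a unique small
solution $u(s,t)$, $\lambda(s,t)$. It is analytic in $(s,t)$ and vanishes for
$s=0$. In particular,
\begin{equation}\label{bif}
\lambda(s,t)=s\big(b(t)+O(s)\big)
\end{equation}
uniformly in $t$ near $t_*$, where $b$ is analytic. The bifurcation equation is
$\lambda(s,t)=0$.

\subsection{Proof of Theorem \ref{T}}

Differentiate \eqref{forced} in $s$ at $s=0$. The function
$\dot u=\partial_su(0,t)$ satisfies $\br{\dot u}{v_*}=1$ and
\[
E_t(\dot u,\psi)-\br{\dot u}\psi=b(t)\br{v_*}\psi\quad\text{for all }\psi\in\HH,
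\]
where $E_t$ is the form of the wave $h(t)$. For $\psi=v(t)$ this becomes
\[
\big(\Lambda_1(t)^{-1}-1\big)\br{\dot u}{v(t)}=b(t)\br{v_*}{v(t)} .
\]
Both brackets $\br\cdot\cdot$ tend to $1$ as $t\to t_*$. So near $t_*$ the function
$b$ has the sign of $1-\Lambda_1$. By the definition of $t_*$, it is non-negative
for $t\le t_*$ and negative at some points arbitrarily close to $t_*$. Since $b$ is
analytic, its zero $t_*$ is therefore isolated, and
\begin{equation}\label{sign}
b(t_*-\tau)>0>b(t_*+\tau)\quad\text{for all small }\tau>0 .
\end{equation}
In particular \eqref{first} holds, so $t_*$ is the first bifurcation point.

Fix a small $\tau>0$. By \eqref{bif} and \eqref{sign}, for all sufficiently small
$s>0$,
\[
\lambda(s,t_*-\tau)>0>\lambda(s,t_*+\tau).
\]
By the intermediate value theorem, $\lambda(s,t_s)=0$ for some $t_s$ with
$|t_s-t_*|<\tau$. Then
\[
h(t_s)\qquad\text{and}\qquad\widehat h_s=h(t_s)+u(s,t_s)
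\]
solve \eqref{hod} with the same Bernoulli constant $R(t_s)$. They have the same
limit at infinity, because $u(s,t_s)\in\mathbf X$. If $\tau$ and $s$ are small
enough, both lie in the given neighborhood. Moreover $\widehat h_s$, being close to
$h(t_*)$, is not laminar and has $\inf\partial_p\widehat h_s>0$, so it is a
solitary wave. Finally,
\[
\int_\R\big(\widehat h_s(q,1)-h(q,1;t_s)\big)\,v_*(q,1)\,dq=s>0 .
\]
Hence the two free surfaces are different, and different values of $s$ give
different pairs. The two waves are not translates of each other, since each has
its only crest at $q=0$. The theorem is proved. \qed

\begin{remark}\label{R}
The same equation describes the structure of the set of pairs. Let $m$ be the
order of the zero of $b$ at $t_*$; it is odd by \eqref{sign}. Apply the Weierstrass
preparation theorem and Puiseux's theorem to the analytic function $\lambda/s$. For
small $s>0$ its zeros near $t_*$ are given by $m$ convergent series in a fractional
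power of $s$, and each series is real either for all small $s>0$ or for none. So
these pairs form at least one and at most $m$ curves issuing from the bifurcation
point, and on each curve $t_s$ is either constant or strictly monotone.

If $R(t)$ has a strict local extremum at $t_*$, one can also pair the points of the
branch on the two sides of $t_*$ which have equal values of $R$. Such waves are
different because, by \eqref{first}, their Morse indices are different.
\end{remark}

\end{document}
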